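\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\cc{\mathfrak{C}}
\def\ii{^{-1}}
\def\plr{PL_2(\rr)}
\def\autf{{\rm Aut}\,F}
\def\autpf{{\rm Aut}^+F}
\def\innf{{\rm Inn}\,F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title[Copies of $F$ in its automorphism group]{Copies of Thompson's group $F$ in its automorphism group: distortion and metric properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the distortion of every subgroup of $\autf$ isomorphic to Thompson's group $F$. Such a subgroup is undistorted if it contains no nontrivial inner automorphism, and its distortion is exactly quadratic otherwise. In particular, the quadratic lower bound of Burillo and Cleary for the group of inner automorphisms is sharp. As part of the proof we show that every copy of $F$ in Thompson's group $V$ is undistorted, which extends the theorem of Golan on copies of $F$ in $F$.
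\end{abstract}

\maketitle

\section*{Introduction}

Thompson's group $F$ embeds in its automorphism group in a great many ways. Brin \cite{brin} showed that, up to index two, $\autf$ is an extension of $T\times T$ by the group $\innf\cong F$ of inner automorphisms, and both the kernel and the quotient are full of copies of $F$. Burillo and Cleary \cite{bc} compared two copies of $F$ inside a particular subgroup $C\cong F\rtimes F$ of $\autf$. They proved that $\innf$ is quadratically distorted in $C$ and that a periodic copy of $F$ is undistorted in $C$. For $\innf$ in the full automorphism group, their work gives a quadratic lower bound. More recently, Golan \cite{golan} proved that all copies of $F$ in $F$ are undistorted.

Here we treat all copies of $F$ in $\autf$, and find that the two behaviors seen by Burillo and Cleary are the only ones. A copy which meets $\innf$ trivially is undistorted, and every other copy has exactly quadratic distortion (Theorem \ref{main}). The same is true in $C$ and in the other extensions of $\innf$ described in \cite{bc}. The undistorted case requires us to understand arbitrary copies of $F$ in $T$, and we prove that every copy of $F$ in the larger group $V$ is undistorted (Theorem \ref{inV}). We also show that $\innf$ has exactly quadratic distortion in each finitely generated subgroup of $\autf$ containing it with infinite index, and that a finitely generated group of inner automorphisms is undistorted in $\autf$ if and only if it is abelian (Theorem \ref{inner}).

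\section{Background on $F$ and its automorphisms}\label{background}

We compose maps from right to left and write $[f,g]=fgf\ii g\ii$. The \emph{support} $\supp f$ of a homeomorphism is the open set of points it moves. The word length in a finitely generated group $G$, for some fixed finite symmetric generating set, is $|\cdot|_G$. The letter $K$ and the symbol $O(\cdot)$ stand for constants which may depend on the groups and embeddings under discussion, but not on the element being measured.

Let $\plr$ be the group of piecewise-linear homeomorphisms of $\rr$ with a discrete set of breakpoints, all dyadic, and with pieces of the form $x\mapsto\pm2^kx+d$, where $k\in\zz$ and $d\in\zz[\frac12]$. Our model for $F$ is the subgroup of those maps which agree with an integer translation near each end of the line. We write $x_0$ for the translation $x\mapsto x+1$. The following facts are standard; see Cannon, Floyd and Parry \cite{cfp}.
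\begin{enumerate}
\item Any two compact intervals with dyadic endpoints are related by an increasing map of the above kind. So we may define elements by prescribing them on some intervals and interpolating.
\item For dyadic $a<b$, the group $F_{[a,b]}$ of elements supported in $[a,b]$ is isomorphic to $F$. The group $E=F_{[0,1]}$ is the usual model of $F$ on the unit interval.
\item The two translations at the ends identify $F/F'$ with $\zz^2$. Thus $F'$ consists of the elements of bounded support. It is simple, and it lies in every nontrivial normal subgroup of $F$.
\end{enumerate}
For a nonempty open interval $J$, let $S_J$ be the group of elements of $F$ whose support has compact closure in $J$. Repeated use of (1) gives a homeomorphism $J\to\rr$ conjugating $S_J$ to $S_\rr=F'$. So $S_J$ is infinite, simple and torsion-free.

A \emph{bump} of $f\in F$ is a component of its support. We will need a well-known remark about bumps.

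\begin{lem}\label{bumps}
Let $f,g\in F$ commute, and let $O$ be a bump of $f$. Then $g(O)=O$, and any bump of $g$ which meets $O$ equals $O$. If $g$ is the identity on an initial subinterval of $O$, then it is the identity on $O$.
\end{lem}

\begin{proof}
The map $g$ permutes the finitely many bumps of $f$ and preserves their order, so $g(O)=O$. A bump of $g$ meeting $O$ is therefore contained in $O$, and equality follows by symmetry. The last claim holds because the fixed set of $g$ is $f$-invariant.
\end{proof}

Thompson's group $T$ is the analogue of $E$ on the circle $\rr/\zz$, and we identify $E$ with the stabilizer of $0$ in $T$.

\begin{thm}[Brin \cite{brin}]
The group $\autf$ is the normalizer of $F$ in $\plr$. Its orientation-preserving subgroup $\autpf$ has index two, and consists of the increasing $f\in\plr$ such that $f(x+1)=f(x)+1$ whenever $|x|$ is large. The maps $\pi_\pm(f)$ induced on $\rr/\zz$ near $\pm\infty$ give an exact sequence
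$$
1\longrightarrow\innf\longrightarrow\autpf\xrightarrow{(\pi_-,\pi_+)}T\times T\longrightarrow1.
$$
\end{thm}

Here $\innf$ is just $F$, regarded as a subgroup of its normalizer. For $b\in E$, let $w_b\in\autpf$ be the extension of $b|_{[0,1]}$ which commutes with $x_0$. These maps form the periodic copy $F_w$ of $F$ from \cite{bc}, and $C$ is the group generated by $\innf$ and $F_w$.

\section{Carets and cones}\label{cones}

To treat $V$ and $\autpf$ together, we let both act on the Cantor set $\cc=\{0,1\}^{\mathbb N}$. We use the metric $\rho(y,z)=2^{-\ell}$, where $\ell$ is the length of the longest common prefix of $y$ and $z$.

\begin{defn}
A \emph{cone} is a set $u\cc$, where $u$ is a finite binary word, and its \emph{depth} is the length of $u$. A homeomorphism $f$ of $\cc$ is \emph{standard} on this cone if there is a word $v$ with $f(uz)=vz$ for all $z\in\cc$. The number of cones on which $f$ is not standard is denoted by $N(f)$.
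\end{defn}

A map which is standard on a cone is standard on all its subcones. Thompson's group $V$ consists of the homeomorphisms with $N(f)$ finite, and then $N(f)$ is the number of carets in either tree of the reduced diagram of $f$. It contains $T$ in the usual way. If $g$ is standard on $X$ and $f$ is standard on $g(X)$, then $fg$ is standard on $X$. Hence $N(fg)\le N(f)+N(g)$.

A \emph{standard interval} is an interval $[q/2^i,(q+1)/2^i]$ with $q\in\zz$ and $i\ge0$. Using binary expansions, we match the cone $1^{j+1}0\cc$ with $[j,j+1]$ and the cone $0^{j+1}1\cc$ with $[-j-1,-j]$, for each $j\ge0$. This identifies $\cc$ with $[-\infty,\infty]$ with each dyadic point doubled. So $\autpf$ acts on $\cc$, and $V\cap\autpf=\innf$ is the usual copy of $F$ in $V$. A cone of depth $D\ge1$ is now one of the following:
\begin{itemize}
\item a half-line $\pm[D-1,\infty]$;
\item a standard interval of length $2^{-i}$ contained in $\pm[j,j+1]$, where $j\ge0$ and $D=i+j+2$.
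\end{itemize}
An element of $\autpf$ is standard on a standard interval exactly when it maps it affinely onto a standard interval.

For $g\in E$, let $N_0(g)\le N(g)$ be the number of standard intervals in $[0,1]$ on which $g$ is not standard. Burillo, Cleary and Stein \cite{bcs} proved that word length in $F$ is comparable to the number of carets. In our two models this says that
\begin{equation}\label{carets}
N(f)/K\le|f|_F\le KN(f),\qquad N_0(g)/K\le|g|_E\le KN_0(g)
\end{equation}
for $f\in F$ and $g\in E$.

For the rest of the paper, $\Gamma$ denotes either $V$ or $\autpf$. We put $\lambda=1$ in the first case and $\lambda=2$ in the second.

\begin{lem}\label{short}
There is an integer $\kappa$ such that the following hold whenever $f\in\Gamma$ has length at most $n$, with $n\ge1$.
\begin{enumerate}
\item[(a)] The image under $f$ of a cone of depth $D$ lies in a cone of depth at least $D-\kappa n$.
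\item[(b)] If $f\in V$, then $f$ is standard on all cones of depth at least $\kappa n$.
\item[(c)] If $f\in V$, then $N(f)\le\kappa n^\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Gamma=V$, choose $\kappa$ so that each generator $s$ has $N(s)\le\kappa$, is standard on the cones of depth at least $\kappa$, and changes their depths by at most $\kappa$. All three claims follow by induction on $n$.

For $\Gamma=\autpf$, consider these conditions on a map $f$ and an integer $m\ge1$:
\begin{enumerate}
\item[(i)] $|f(x)-x|\le m$ for all $x$, $f(x+1)=f(x)+1$ for $x\ge m$, and $f(x-1)=f(x)-1$ for $x\le-m$;
\item[(ii)] the slopes of $f$ lie in $[2^{-m},2^m]$, and $f$ is standard on all standard intervals of length at most $2^{-m}$.
\end{enumerate}
By eventual periodicity, all generators satisfy them with some common $m=k$. The constants add under composition, so our $f$ satisfies them with $m=kn$.

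Let $X$ be a cone of depth $D>2m$. Suppose first that $X$ is a standard interval with $i\ge m$. Then $f$ is standard on $X$ and lowers each of the parameters $i$ and $j$ by at most $m$. In all other cases, $X$ lies in a half-line of depth $D-m$, whose image lies in a half-line of depth $D-2m$. This proves (a), with a loss of at most $2m$ in depth.

Now let $f\in V$, so that $f\in\innf$. By (i), on each of $\pm[m,\infty]$ the map $f$ is a translation by an integer of absolute value at most $m$. So it is standard on these two half-lines, which have depth $m+1$. The two cases above now show that $f$ is standard on every cone of depth greater than $2m$. This proves (b).

For (c), note that by (ii) a generator fails to be standard on at most $2^{k+2}D$ cones of depth at most $D$, for each $D\ge1$. Write $f=s_r\cdots s_1$ as a product of $r\le n$ generators. Given a cone $X$ on which $f$ is not standard, let $l$ be least such that $s_l\cdots s_1$ is not standard on $X$. Then $X'=s_{l-1}\cdots s_1(X)$ is a cone on which $s_l$ is not standard. Since $X$ has depth at most $2m$, the estimate in (a), applied to $(s_{l-1}\cdots s_1)\ii$, shows that $X'$ has depth at most $4m$. The pair $(l,X')$ determines $X$, so $N(f)\le n\cdot2^{k+2}\cdot4kn$.
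\end{proof}

We call a fixed point $z$ of $f$ a \emph{sink} if $\rho(f(y),z)\le\frac12\rho(y,z)$ for all $y$ in some cone containing $z$. An element of $V$ has finitely many sinks, because it has at most one in each cone on which it is standard.

\begin{lem}\label{sinks}
Every $v\in\Gamma$ has a positive power $f$ such that, for each $y\in\supp f$, the sequence $f^k(y)$ converges to a sink of $f$ as $k\to\infty$.
\end{lem}

\begin{proof}
For $v\in V$ we use the description given by Brin's revealing pairs \cite[\S10]{brin2v}; see also Salazar-D\'\i az \cite{sd}. The set $\cc$ splits into two invariant clopen sets. On the first, $v$ has finite order. The second contains finitely many periodic points, each attracting or repelling, and the forward orbits of its other points converge to attracting periodic orbits. Any positive power fixing all periodic points will therefore do.

Let $v\in\autpf$. If $v(x)>x$ for all large $x$, then by periodicity every sufficiently high power $f$ satisfies $f(x)\ge x+1$ for large $x$. The symmetric statement holds at $-\infty$, and we take a power $f$ high enough for both ends. Since $f$ preserves the order of $\cc$, the forward orbit of $y\in\supp f$ is strictly monotone and converges to a fixed point $z$. If $z=+\infty$, then $v(x)>x$ for all large $x$, and $z$ is a sink by the choice of $f$. The case $z=-\infty$ is the same. Otherwise $f$ is standard on a cone around $z$, where it multiplies distances by a fixed power of $2$. The convergence forces this factor to be less than $1$.
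\end{proof}

\section{Distortion of copies of $F$}\label{distortion}

The ambient groups in our main theorem are the following.

\begin{defn}
A subgroup $G$ of $\autf$ is \emph{ample} if it is finitely generated, it contains $\innf$, and at least one of the two groups $\pi_\pm(G\cap\autpf)$ contains the subgroup $E$ of $T$.
\end{defn}

The groups $\autf$, $\autpf$ and $C$ are ample, as are the groups called $A$, $B_1$ and $B_2$ in \cite{bc}.

\begin{thm}\label{main}
Let $G$ be $\autf$, or any ample subgroup of it, and let $H\le G$ be isomorphic to $F$. If $H\cap\innf$ is trivial, then $H$ is undistorted in $G$. Otherwise, the distortion of $H$ in $G$ is exactly quadratic.
\end{thm}

Here the distortion of $H$ in $G$ is the function
$$
\delta(n)=\max\{|h|_H:h\in H,\ |h|_G\le n\}.
$$
The subgroup is undistorted if $\delta(n)\le Kn$, and the distortion is exactly quadratic if $n^2/K\le\delta(n)\le Kn^2$ for large $n$. The first half of Theorem \ref{main} will be deduced from a statement about $V$.

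\begin{thm}\label{inV}
Every subgroup of $V$ isomorphic to $F$ is undistorted in $V$. Consequently, the same holds in $T$.
\end{thm}

For groups of inner automorphisms, we can relax the hypothesis on $G$ or the hypothesis on $H$.

\begin{thm}\label{inner}
Let $G$ be a finitely generated group with $\innf\le G\le\autf$.
\begin{enumerate}
\item If $\innf$ has infinite index in $G$, its distortion in $G$ is exactly quadratic.
\item If $G$ is ample, a finitely generated subgroup of $\innf$ is undistorted in $G$ when it is abelian, and is at least quadratically distorted otherwise.
\end{enumerate}
\end{thm}

The main theorem of Burillo and Cleary \cite{bc} is the case of Theorem \ref{main} in which $G=C$ and $H$ is $\innf$ or $F_w$. Theorem \ref{inV} was known for the standard inclusions (see Burillo, Cleary, Stein and Taback \cite{bcst}) and for copies of $F$ lying in $F$. There, particular families were treated by Burillo \cite{burillo} and by Cleary and Taback \cite{ct}, and the general case by Golan \cite{golan}, answering a question of Guba, Sapir and Brin. Golan's proof relies on the order of the interval and on the undistortion of finitely generated closed subgroups of $F$, due to Golan and Sapir \cite{gs}. Our proof counts carets directly and does not use these results. Theorem \ref{inV} also implies that a finitely generated group with a distorted copy of $F$ cannot embed in $V$. This applies to all the groups in Theorem \ref{inner}(1). By the work of Wladis \cite{wladis} it applies to the Stein group $F_{2,3}$ as well, where the conclusion is a theorem of Hyde, Skipper and Zaremsky \cite{hsz}.

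In this section we construct distorted elements and prove Theorem \ref{inner}. The upper bounds for arbitrary copies of $F$ occupy the last two sections. Our short words are variants of the words $w_0^{-n}x_1^nw_0^n$ used in \cite{bc}.

\begin{lem}\label{commutator}
Let $G$ be finitely generated with $\innf\le G\le\autf$. Suppose that $\beta\in\autpf$ is supported in $[0,\infty)$ and that $\pi_+(\beta)\in\pi_+(G\cap\autpf)$. Then the element $[\beta^n,x_0^n]$ of $\innf$ has length $O(n)$ in $G$.
\end{lem}

\begin{proof}
Take $\gamma\in G\cap\autpf$ with $\pi_+(\gamma)=\pi_+(\beta)$, and take $\alpha\in\autpf$ supported in $(-\infty,-1]$ and equal to $\gamma$ near $-\infty$. Then $\alpha\beta$ and $\gamma$ have the same image in $T\times T$, so $\alpha\beta\in G$. Let $\xi\in F$ be the identity on $(-\infty,-1]$ and agree with $x_0$ on $[0,\infty)$. Since $\alpha$ commutes with $\beta$ and $\xi$, we have
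$$
[\beta^n,x_0^n]=[\beta^n,\xi^n]=[(\alpha\beta)^n,\xi^n].\qedhere
$$
\end{proof}

To show that an element $f\in F$ is long, we use
$$
\var(f)=\sum_{x\in\rr}\bigl|\log_2f'(x^+)-\log_2f'(x^-)\bigr|.
$$
The chain rule gives $\var(fg)\le\var(f)+\var(g)$. So for each finitely generated $H\le\innf$ we have
\begin{equation}\label{var}
\var(h)\le K|h|_H\qquad\text{for all }h\in H.
\end{equation}

\begin{prop}\label{lower}
Let $G$ be ample and let $H\le\innf$ be nonabelian. There are elements $h_n\in H$ with $|h_n|_G=O(n)$ and $\var(h_n)\ge n^2$.
\end{prop}

\begin{proof}
Conjugating by $x\mapsto-x$ if necessary, we may assume that $E\le\pi_+(G\cap\autpf)$.

We first find $a,t\in H$ such that $a\ne1$ and $\supp a$ has compact closure in $\supp t$, by a commutator argument of the kind introduced by Brin and Squier \cite{bs}. Guba and Sapir \cite{gubasapir} proved that every nonabelian subgroup of $F$ contains $\zz\wr\zz$. So let $\langle f\rangle\wr\langle t\rangle\le H$, and put $c=[f,t]$ and $a=[c,t]\ne1$. We claim that $c$ fixes each fixed point $x$ of $t$. This is clear if $f(x)=x$. Otherwise $x$ lies in a bump $O$ of $f$, and also in the bump $t(O)$ of $tft\ii$, so $t(O)=O$ by Lemma \ref{bumps}. Groups of one-sided germs at fixed points, including $\pm\infty$, are abelian. Hence $c$ is the identity on an initial subinterval of $O$. As $c$ commutes with $f$, it is the identity on $O$, which proves the claim. Considering germs again, we see that $a$ is the identity near every fixed point of $t$ and near $\pm\infty$, as required.

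Replace $t$ by a high power. Then, in each bump of $t$, the closure of $\supp a$ lies in the interior of an interval with dyadic endpoints $d$ and $t(d)$. Put
$$
h_n=\prod_{i=0}^{n-1}t^ia^nt^{-i}.
$$
The supports of the $n$ factors have disjoint closures. At the left end of each of these supports the logarithm of the slope jumps by at least $n$ in absolute value, so $\var(h_n)\ge n^2$.

To bound $|h_n|_G$, write $a$ as the product of its restrictions to the finitely many bumps of $t$. These lie in $\innf$, and $h_n$ factors accordingly. So we may assume that $a$ is supported between $d$ and $t(d)$. Replacing $t$ by $t\ii$ only conjugates $h_n$ by $t^{1-n}$, so we may also assume that $d<t(d)$.

Choose $u\in F$ with $u([0,1])=[d,t(d)]$. Let $s\in F$ agree with $ux_0u\ii$ on $(-\infty,d]$ and with $t$ on $[d,\infty)$; both maps send $d$ to $t(d)$. The element $u_n=s^nux_0^{-n}$ has length $O(n)$, and for $x\in[0,1]$ and $0\le i<n$ we have
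$$
u_n(x+i)=s^nu(x+i-n)=s^iu(x)=t^iu(x).
$$
Put $b=u\ii au\in E$, and let $\beta$ be equal to $w_b$ on $[0,\infty)$ and to the identity elsewhere. Then
$$
u_n\ii h_nu_n=\prod_{i=0}^{n-1}x_0^ib^nx_0^{-i}=[\beta^n,x_0^n],
$$
and Lemma \ref{commutator} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
Since $\autpf$ has finite index in $\autf$, we have $|h|_{\autpf}\le K|h|_G$ for $h\in\innf$.

(1) The upper bound follows from Lemma \ref{short}(c) and \eqref{carets}. For the lower bound, we may assume after a reflection that the finitely generated group $P=\pi_+(G\cap\autpf)$ is infinite. It has an element of infinite order. Indeed, otherwise it would act freely on the circle, so it would be abelian by H\"older's theorem (see \cite{ghys}), and hence finite. Elements of $T$ have rational rotation numbers, by Ghys and Sergiescu \cite{ghysserg}, so $P$ contains a nontrivial element with a fixed point. Let $b$ be its lift to $\rr$ which has fixed points, and let $O$ be a component of $\supp b$. Then $O$ has length at most $1$, and $b(1)>0$.

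Choose $\beta\in\autpf$ supported in $[0,\infty)$ and equal to $b$ on $[1,\infty)$. At least $n-2$ integer translates of $O$ lie in $[1,n]$, and on each of them $[\beta^n,x_0^n]$ agrees with $b^n$. The slope of $b^n$ is at least $2^n$ at one end of such a translate and at most $2^{-n}$ at the other. So $\var([\beta^n,x_0^n])\ge2n(n-2)$, and we conclude by Lemma \ref{commutator} and \eqref{var}.

(2) The nonabelian case follows from Proposition \ref{lower} and \eqref{var}. Let $H\le\innf$ be abelian, and let $O_1,\dots,O_r$ be the bumps of the members of a finite generating set. Let $\chi_i(h)$ be the base two logarithm of the right slope of $h$ at the left end of $O_i$, or the translation amount if that end is $-\infty$. By Lemma \ref{bumps}, these maps form an injective homomorphism $H\to\zz^r$. Conditions (i) and (ii) in the proof of Lemma \ref{short} give $|\chi_i(h)|\le K|h|_G$. Since subgroups of $\zz^r$ are undistorted, $H$ is undistorted in $G$.
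\end{proof}

\section{Actions of $F$ on the Cantor set}\label{actions}

We now fix an injective homomorphism
$$
\phi:F\longrightarrow\Gamma\qquad\text{with}\qquad\phi(F')\le V,
$$
and abbreviate $\phi(g)$ to $\hat g$. Thus $g$ acts on $\rr$, while $\hat g$ acts on $\cc$. For a nonempty open interval $J$ we define the open set
$$
U_J=\bigcup_{g\in S_J}\supp\hat g,
$$
and we put $U=U_\rr$. We have $\hat g(U_J)=U_{g(J)}$ for all $g\in F$, so $U$ is invariant.

On the stabilizer in $V$ of a point $z$, the scaling factor at $z$ is a homomorphism to an abelian group, and the elements of its kernel are the identity near $z$. This gives the following observation:
\begin{enumerate}
\item[$(*)$] if a perfect subgroup of $V$ fixes $z$, then each of its elements is the identity near $z$.
\end{enumerate}
In particular, this applies to $\phi(F')$ and any $z\notin U$.

Our first step is to map $U$ equivariantly to the line. For embeddings in $V$, the existence of a semiconjugacy to the standard action is due to Hyde, Skipper and Zaremsky \cite{hsz}. For actions on intervals, the corresponding theorem is due to Brum, Matte Bon, Rivas and Triestino \cite{bmrt}, and it is an ingredient of \cite{golan}. We include a proof of the exact form we need. Its first paragraph uses sinks in the manner of Bleak and Salazar-D\'\i az \cite{bsd}.

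\begin{prop}\label{semiconj}
There is a continuous surjection $p:U\to\rr$ such that $p(\hat g(y))=g(p(y))$ for all $g\in F$ and $y\in U$, and such that preimages of compact sets are compact.
\end{prop}

\begin{proof}
Suppose that the open intervals $I$ and $J$ are disjoint. We claim that $U_I$ and $U_J$ are disjoint. Choose a nontrivial $f\in\phi(S_I)$ with the property in Lemma \ref{sinks}. The infinite simple group $\phi(S_J)$ commutes with $f$, so it permutes the finitely many sinks of $f$, and therefore fixes each of them. Let $v\in\phi(S_J)$ and $y\in\supp f$. By $(*)$, the map $v$ fixes $f^k(y)$ for large $k$, so it fixes $y$. Thus $f$ acts trivially on $U_J$. The set $U_J$ is invariant under the simple group $\phi(S_I)$, and we have found a nontrivial element in the kernel of this action. So the action is trivial, which proves the claim.

Suppose next that $I$ and $J$ overlap. Then $S_I$ and $S_J$ generate $S_{I\cup J}$. Indeed, unless one interval contains the other, any compact subset of $I\cup J$ can be moved into $I$ by an element of $S_J$. Hence $U_{I\cup J}=U_I\cup U_J$.

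Now let $y\in U$, and take a bounded interval $J$ with $y\in U_J$. There is a point $x\in\overline J$ such that $y\in U_I$ for every open interval $I$ containing $x$. Otherwise, finitely many intervals $I$ with $y\notin U_I$ would cover $\overline J$, and the previous paragraph would give $y\notin U_J$. By the claim, only one real number $x$ has this property, and we call it $p(y)$. Every point of $U_I$ lies in $U_J$ for some bounded $J$ with $\overline J\subset I$, so the construction shows that $p\ii(I)=U_I$ for every open interval $I$. Thus $p$ is continuous and equivariant.

Let $L\subset\rr$ be compact, and choose an integer $m$ with $L\subset(-m,m)$. The group $F_{[-m,m]}\le F'$ is finitely generated. So by $(*)$, each $z\notin U$ has a neighborhood fixed pointwise by $\phi(F_{[-m,m]})$, and this neighborhood misses $p\ii(L)$. As $p\ii(L)$ is closed in $U$, it follows that it is closed in $\cc$, and so compact. Consequently $p(U)$ is closed. It is also dense, since no $U_I$ is empty, so $p$ is onto.
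\end{proof}

\begin{defn}
The \emph{height} $\hgt(y)$ of a point $y\in U$ is the least depth of a cone which contains $y$ and is contained in $U$.
\end{defn}

Since $U$ is invariant, Lemma \ref{short}(a) applied to $\hat g\ii$ gives
\begin{equation}\label{lip}
\hgt(\hat g(y))\le\hgt(y)+\kappa|\hat g|_\Gamma.
\end{equation}
The height also measures how far $p(y)$ is from the origin.

\begin{lem}\label{height}
For all $y\in U$ we have $\hgt(y)\le K(|p(y)|+1)$ and $|p(y)|\le K(\hgt(y)+1)$.
\end{lem}

\begin{proof}
The height is locally bounded, so it is bounded on the compact set $p\ii([0,1])$. The first inequality follows by applying \eqref{lip} to powers of $x_0$.

For the second, let $f=\hat x_0^m$ be a power given by Lemma \ref{sinks}. It moves every point of $U$, so its sinks lie outside $U$. Around each sink choose a cone as in the definition of a sink, and let $Z$ be the union of these cones. The open sets $f^{-k}(Z)$ increase with $k$ and cover the compact set $Y=p\ii([0,m])$, so $f^{k_0}(Y)\subset Z$ for some $k_0$. For $k\ge0$, each point of $f^{k_0+k}(Y)$ is within distance $2^{-k}$ of a sink, and so has height greater than $k$. A point $y$ with $p(y)\ge0$ lies in $f^{\lfloor p(y)/m\rfloor}(Y)$, and therefore $\hgt(y)\ge\lfloor p(y)/m\rfloor-k_0$. For $p(y)\le0$ we argue with $x_0\ii$ instead.
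\end{proof}

With these estimates we can move any element into the unit interval, at a cost which is linear in the length of its image.

\begin{prop}\label{reduce}
Every $g\in F$ can be written as $g=ug_0v$ with $g_0\in E$ and $|u|_F,|v|_F\le K|\hat g|_\Gamma$.
\end{prop}

\begin{proof}
We may assume that $n=|\hat g|_\Gamma\ge1$. Let $c=x_0\ii g\ii x_0g\in F'$. Then $\hat c$ lies in $V$ and has length $O(n)$ in $\Gamma$. By Lemma \ref{short}(b), it is standard on all cones of some depth $D=O(n)$. If $\hgt(y)>D$, the cone of depth $D$ around $y$ contains a point outside $U$. By $(*)$, the map $\hat c$ is the identity near that point, and hence on the whole cone. So $c$ fixes $p(y)$.

By Lemma \ref{height} and the surjectivity of $p$, there is thus a positive integer $R=O(n)$ such that $c(x)=x$ for $|x|\ge R$. This equation says that $g(x+1)=g(x)+1$. It follows that $g$ is a translation by an integer $l_-$ on $(-\infty,-R]$ and by an integer $l_+$ on $[R,\infty)$. If $p(y)=\pm R$, then $\hgt(\hat g(y))=O(n)$ by Lemma \ref{height} and \eqref{lip}. So $|g(\pm R)|=O(n)$, and $|l_\pm|=O(n)$. Enlarging $R$, we may assume that $R\ge|l_\pm|$.

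Fix $\zeta_-,\zeta_+\in F$ such that $\zeta_-$ is $x\mapsto x-1$ on $(-\infty,0]$ and the identity on $[1,\infty)$, while $\zeta_+$ is the identity on $(-\infty,0]$ and $x\mapsto x+1$ on $[1,\infty)$. Put
$$
u=\zeta_-^{R-l_-}\zeta_+^{R+l_+},\qquad v=(\zeta_-^R\zeta_+^R)\ii.
$$
These have length $O(n)$ in $F$, and $gv\ii$ agrees with $u$ outside $[0,1]$. So $g_0=u\ii gv\ii$ lies in $E$.
\end{proof}

\section{Metric properties of the embeddings}\label{metric}

We keep the notation of Section \ref{actions}. What remains is to show that $\phi$ cannot reduce the number of carets of an element of $E$ by more than a constant factor. Note that $E\le F'$, so $\phi(E)\le V$.

\begin{prop}\label{count}
We have $N_0(g)\le KN(\hat g)$ for all $g\in E$.
\end{prop}

We will attach a bounded number of cones to each standard interval $J\subset[0,1]$, and show that if $\hat g$ is standard on these cones, then $g$ has boundedly many carets below $J$. The cones are obtained by rescaling a fixed finite family, so we begin by studying how rescaling looks in $\cc$.

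Let $W=[-1,2]$. Choose $\eta_0,\eta_1\in F'$ with $\eta_i(x)=(x+i)/2$ for $x\in W$. Both maps send $W$ into itself and $[0,1]$ into itself. For a standard interval $J=[q/2^j,(q+1)/2^j]\subset[0,1]$, define
$$
A_J(x)=(x+q)/2^j\qquad(x\in\rr).
$$
This affine map sends $[0,1]$ onto $J$, and sends every standard interval to a standard interval. If $i_1\dots i_j$ is the binary address of $J$, then $\eta_J=\eta_{i_1}\cdots\eta_{i_j}\in F'$ agrees with $A_J$ on $W$. For $J=[0,1]$ we have $\eta_J=1$.

\begin{defn}
The \emph{width} $\wid(X)$ of a nonempty compact set $X\subset U$ is the diameter of $p(X)$. We call $X$ \emph{visible} if $\wid(X)>0$ and $p(X)$ is a subset of $W$ which meets $[0,1]$.
\end{defn}

Each $\hat\eta_i$ sends visible sets to visible sets and halves their widths. For $g\in E$, the map $\hat g$ also sends visible sets to visible sets. The four maps $\hat\eta_0^{\pm1},\hat\eta_1^{\pm1}$ lie in $V$, so they are standard on all but finitely many cones. We can therefore fix $\varepsilon\in(0,1)$ such that they are standard on every visible cone of width at most $\varepsilon$.

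\begin{lem}\label{zoom}
Let $X$ be a visible set of width at most $\varepsilon$, and let $J\subset[0,1]$ be a standard interval. If one of $X$ and $\hat\eta_J(X)$ is a cone, then both are, and $\hat\eta_J$ is standard on $X$.
\end{lem}

\begin{proof}
Applying the factors of $\hat\eta_J$ one at a time gives sets $X=X_0,X_1,\dots,X_j=\hat\eta_J(X)$, all visible and of width at most $\varepsilon$. By the choice of $\varepsilon$, if one of two consecutive sets is a cone, then so is the other, and the map between them is standard. The lemma follows by induction from either end.
\end{proof}

Let $\mathcal Q$ be the set of visible cones of width greater than $\varepsilon/2$. It is finite, because $p$ is uniformly continuous on the compact set $p\ii(W)$. Every visible cone is a rescaled copy of one of these.

\begin{lem}\label{types}
For every visible cone $X$ there are $Q\in\mathcal Q$ and a standard interval $I\subset[0,1]$ such that $\hat\eta_I$ is standard on $Q$ and $\hat\eta_I(Q)=X$.
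\end{lem}

\begin{proof}
If $X\in\mathcal Q$, take $I=[0,1]$. Otherwise choose $j\ge1$ with $\varepsilon/2<2^j\wid(X)\le\varepsilon$, and a standard interval $I\subset[0,1]$ of length $2^{-j}$ which meets $p(X)$. Since $\wid(X)<2^{-j}$, we have $p(X)\subset A_I(W)$. So $Q=\hat\eta_I\ii(X)$ is a visible set of width $2^j\wid(X)$, and Lemma \ref{zoom} applies to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
We first make some choices which do not depend on $g$. Cover the compact set $p\ii([0,1])$ by finitely many cones which meet it, lie in $U$, and have width at most $\varepsilon$. Discard those of width zero, and call the remaining family $\mathcal P$. Its members are visible. The union of their images under $p$ is closed and omits at most finitely many points of $[0,1]$, so
\begin{equation}\label{cover}
[0,1]\subset\bigcup_{P\in\mathcal P}p(P).
\end{equation}
For each pair $(P,Q)\in\mathcal P\times\mathcal Q$, choose $e_{P,Q}\in F$ such that $\hat e_{P,Q}$ is standard on $P$ and maps it onto $Q$, whenever such an element exists. Fix $k$ so that these finitely many elements $e_{P,Q}$ are standard on all standard intervals of length $2^{-k}$ in $[0,1]$.

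Now let $g\in E$. For a standard interval $J\subset[0,1]$ and $P\in\mathcal P$, the set $P_J=\hat\eta_J(P)$ is a visible cone by Lemma \ref{zoom}. Call $J$ \emph{good} if $\hat g$ is standard on $P_J$ for all $P\in\mathcal P$, and \emph{bad} otherwise. For fixed $P$ the map $J\mapsto P_J$ is injective: we have $p(P_J)=A_J(p(P))$, and an increasing affine map is determined by the images of the two distinct points $\min p(P)$ and $\max p(P)$. So there are at most $|\mathcal P|\,N(\hat g)$ bad intervals.

We claim that if $J$ is good, then $g$ is standard on every standard subinterval of $J$ of length $2^{-k}|J|$. Let $P\in\mathcal P$. Then $\hat g(P_J)$ is a visible cone, so it equals $\hat\eta_I(Q)$ for some $I$ and $Q$ as in Lemma \ref{types}. The map $\phi(\eta_I\ii g\eta_J)$ is standard on $P$ and sends it onto $Q$. Hence $e_{P,Q}$ is defined, and $\hat e_{P,Q}$ agrees with this map on $P$. Applying $p$, we see that $g\eta_J=\eta_Ie_{P,Q}$ on $p(P)$. Both $p(P)$ and $e_{P,Q}(p(P))=p(Q)$ lie in $W$, so
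\begin{equation}\label{local}
gA_J=A_Ie_{P,Q}\qquad\text{on }p(P).
\end{equation}

Let $L\subset[0,1]$ be a standard interval of length $2^{-k}$. Each map $A_Ie_{P,Q}$ sends $L$ affinely onto a standard interval. So by \eqref{cover} and \eqref{local}, at every point of $[0,1]$ the map $f=gA_JA_L$ agrees with one of finitely many maps of the form
$$
x\mapsto(x+q)/2^i,\qquad q\in\zz,\ i\ge0.
$$
Each linear piece of $f|_{[0,1]}$ agrees with one of these maps at infinitely many points, and so is of this form. Suppose that $f$ had a breakpoint $x\in(0,1)$. Continuity would give $(x+q)/2^i=(x+q')/2^{i'}$ with $i<i'$, so $(2^{i'-i}-1)x$ would be an integer. This is impossible, because $x$ is dyadic and $2^{i'-i}-1$ is odd. (Odd denominators play a similar role in \cite{golan}.) Thus $f$ maps $[0,1]$ affinely onto a standard interval. In other words, $g$ is standard on $A_J(L)$, which proves the claim.

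Finally, consider a standard interval in $[0,1]$ on which $g$ is not standard. Either it is one of the $2^k-1$ intervals longer than $2^{-k}$, or it is one of the $2^k$ intervals lying $k$ levels below some bad interval. Hence
$$
N_0(g)\le2^k\bigl(1+|\mathcal P|\,N(\hat g)\bigr).
$$
Since $N(\hat g)\ge1$ for $g\ne1$, the proposition follows.
\end{proof}

We can now compare the two word lengths. Let $g\in F$ be nontrivial, put $n=|\hat g|_\Gamma$, and write $g=ug_0v$ as in Proposition \ref{reduce}. Then $\hat g_0$ lies in $V$ and has length $O(n)$ in $\Gamma$, so $N(\hat g_0)=O(n^\lambda)$ by Lemma \ref{short}(c). By Proposition \ref{count} and \eqref{carets}, the element $g_0$ has length $O(n^\lambda)$ in $E$, and hence in $F$. So every embedding $\phi:F\to\Gamma$ with $\phi(F')\le V$ satisfies
\begin{equation}\label{upper}
|g|_F\le K|\phi(g)|_\Gamma^{\lambda}\qquad\text{for all }g\in F.
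\end{equation}

\begin{proof}[Proof of Theorem \ref{inV}]
The statement for $V$ is \eqref{upper} with $\Gamma=V$ and $\lambda=1$. The statement for $T$ follows because $|h|_V\le K|h|_T$ for $h\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the elements of $F$ whose translations at both ends are even. They form a subgroup of index four, which is conjugate to $F$ by $x\mapsto2x$ and lies in every subgroup of index two. So $H$ has a finite-index subgroup which is isomorphic to $F$ and lies in $\autpf$. Passing to this subgroup does not affect whether the distortion is linear or quadratic. As $H$ is torsion-free, it also does not affect whether $H\cap\innf$ is trivial. We may therefore assume that $H=\phi(F)\le\autpf$ for an embedding $\phi$. Note that $|h|_{\autpf}\le K|h|_G$ for $h\in H$.

Suppose that $H\cap\innf$ is trivial. Then the kernels of $\pi_-\phi$ and $\pi_+\phi$ intersect trivially. They cannot both contain $F'$, so one of them is trivial, say the second. Applying Theorem \ref{inV} to the embedding $\pi_+\phi:F\to T$, we get
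$$
|g|_F\le K|\pi_+\phi(g)|_T\le K'|\phi(g)|_G.
$$
Thus $H$ is undistorted in $G$.

Suppose now that $H\cap\innf$ is nontrivial. It is normal in $H$, so $\phi(F')\le\innf\le V$. Then \eqref{upper}, with $\Gamma=\autpf$ and $\lambda=2$, shows that the distortion of $H$ is at most quadratic. For the lower bound, we apply Proposition \ref{lower} to the nonabelian subgroup $\phi(E)$ of $\innf$. It gives $g_n\in E$ with $|\phi(g_n)|_G=O(n)$ and $\var(\phi(g_n))\ge n^2$. By \eqref{var}, \eqref{carets} and the inequality $N_0\le N$, we have
$$
n^2\le K|g_n|_E\le K'N(g_n)\le K''|g_n|_F.
$$
So the distortion of $H$ in $G$ is exactly quadratic.
\end{proof}

\end{document}
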